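\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.05in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Robin Laplacians on conical domains]{Robin Laplacians on conical domains: a complete finiteness criterion and eigenvalue asymptotics in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the attractive Robin Laplacian on a conical domain in $\R^d$, $d\ge3$, with $C^2$ cross-section to have finite discrete spectrum. We also prove asymptotic formulas for the eigenvalue counting function. If the mean curvature is positive somewhere, a Weyl law holds. Otherwise the counting function grows at most logarithmically, and it is governed by the operator $-\Delta+\frac14(d-3)^2-\frac12|A|^2$ on the zero set of the mean curvature. In particular, every non-flat regular minimal cone in $\R^4$ or $\R^5$ produces infinitely many eigenvalues, while the quadratic minimal cones in higher dimensions produce finitely many.
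\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Let $d\ge3$. Let $\Sigma\subset\Sp^{d-1}$ be a domain with non-empty $C^2$ boundary $M$, which may be disconnected. Let $\Omega\subset\R^d$ be a Lipschitz domain that coincides outside a ball with the cone $\Lambda=\{r\omega:r>0,\ \omega\in\Sigma\}$. For $\alpha>0$, let $Q$ be the self-adjoint operator in $L^2(\Omega)$ with quadratic form
\[
\int_\Omega|\nabla u|^2-\alpha\int_{\partial\Omega}u^2,\qquad u\in H^1(\Omega).
\]
Its essential spectrum is $[-\alpha^2,\infty)$, see \cite{P}. For $\lambda\ge0$, let $N(\lambda)$ be the number of eigenvalues of $Q$ in $(-\infty,-\alpha^2-\lambda)$, counted with multiplicity. The total number of discrete eigenvalues is $N(0)=\lim_{\lambda\downarrow0}N(\lambda)$.

Let $\nu$ be the outer unit normal of $\Sigma$ along $M$, let $A=d\nu$ be the shape operator of $M$ in the sphere, and put
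\[
K=\tr A,\qquad |A|^2=\tr A^2 .
\]
The mean curvature of $\partial\Lambda$ at $r\omega$ is $K(\omega)/((d-1)r)$. We write $x_\pm=\max(\pm x,0)$.

\subsection{Previous results}
Pankrashkin \cite{P} proved that the discrete spectrum is infinite if $K>0$ somewhere, and finite if $\R^d\setminus\Lambda$ is convex. These two cases are exhaustive when $d=3$ and $\Sigma$ is simply connected. Bruneau, Pankrashkin and Popoff \cite{BPP} proved, for $d=3$ and $M$ of class $C^4$, that
\begin{equation}\label{bpp}
N(\lambda)=\frac{\alpha^2}{8\pi\lambda}\int_MK_+^2+o(\lambda^{-1}),\qquad\lambda\downarrow0 .
\end{equation}
Other work on Robin cones concerns the essential spectrum for non-smooth cross-sections \cite{BP}, planar sectors \cite{KP}, an isoperimetric inequality \cite{KL}, and individual eigenvalues of sharp cones \cite{PV}. To my knowledge, for $d\ge4$ no accumulation rate was known, and the finiteness question was open when $K\le0$ and $\R^d\setminus\Lambda$ is not convex.

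\subsection{New results}
For $t\in\R$ and $f\in H^1(M)$ put
\[
U=\frac{(d-3)^2}{4}-\frac{|A|^2}{2},\qquad
h_t[f]=\int_M\big(|\nabla f|^2+(U-e^tK)f^2\big).
\]
Let $\mu_1(t)\le\mu_2(t)\le\cdots$ be the eigenvalues of $h_t$ in $L^2(M)$.

Suppose that $K\le0$, and let $Z=\{K=0\}$. Define
\[
h_\infty[f]=\int_M\big(|\nabla f|^2+Uf^2\big)\quad\text{on}\quad
H_Z=\{f\in H^1(M):f=0\text{ a.e. on }M\setminus Z\}.
\]
Let $\mu_1\le\mu_2\le\cdots$ be the eigenvalues of $h_\infty$, with $\mu_j=+\infty$ for $j>\dim H_Z$. If $Z$ is the closure of a smooth domain, these are the Dirichlet eigenvalues of $-\Delta+U$ on $Z$.

If $\mu_1=0$, let $E$ be the corresponding eigenspace, which is finite-dimensional. For large $t$ the formula
\begin{equation}\label{defG}
\langle G(t)\xi,\xi\rangle=-\min\{h_t[\xi+g]:\ g\in H^1(M),\ g\perp E\text{ in }L^2(M)\},\qquad\xi\in E,
\end{equation}
defines a symmetric operator $G(t)$ on $E$ (see Section~\ref{s:fin}). The system $\xi''+G\xi=0$ is called \emph{non-oscillatory} if, for some $T$, one has $\int(|\xi'|^2-\langle G\xi,\xi\rangle)\,dt\ge0$ for all $\xi\in C_c^\infty((T,\infty);E)$. When $\dim E=1$, this means that non-trivial solutions have no zeros near $+\infty$.

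\begin{theorem}[Finiteness]\label{t:fin}
The discrete spectrum of $Q$ is finite if and only if $K\le0$ on $M$ and one of the following holds:
\begin{enumerate}
\item[(i)] $\mu_1>0$;
\item[(ii)] $\mu_1=0$ and the system $\xi''+G(t)\xi=0$ is non-oscillatory.
\end{enumerate}
In particular, finiteness depends only on $\Sigma$. It holds whenever $K<0$ almost everywhere.
\end{theorem}

\begin{theorem}[Accumulation rates]\label{t:rate}
Let $\lambda\downarrow0$.
\begin{enumerate}
\item[(a)] With $n=d-1$,
\[
N(\lambda)=\frac{\Gamma(n/2)}{(4\pi)^{n/2}\,n!}\,\frac{\alpha^n}{\lambda^{n/2}}\int_MK_+^{\,n}+o(\lambda^{-n/2}).
\]
\item[(b)] Let $K\le0$. Put $L=\frac12|\log\lambda|$ and $I(L)=\frac1\pi\int_0^L\sum_j\sqrt{\mu_j(t)_-}\,dt$. Then
\[
N(\lambda)=I(L)+O\big(\log L+\sqrt{I(L)\log L}\,\big).
\]
In particular,
\begin{equation}\label{loglaw}
N(\lambda)=\frac{|\log\lambda|}{2\pi}\sum_j\sqrt{(\mu_j)_-}+o(|\log\lambda|).
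\end{equation}
\item[(c)] Suppose that on each component of $M$ either $K\equiv0$ or $K<0$ almost everywhere. Then the remainder in \eqref{loglaw} is $O(1)$, so the discrete spectrum is finite if and only if $\mu_1\ge0$.
\end{enumerate}
\end{theorem}

Part (a) extends \eqref{bpp} to all dimensions and to $C^2$ cross-sections. Parts (b) and (c) describe a second source of infinitely many eigenvalues, which does not exist for $d=3$.

\begin{corollary}\label{c:geo}
\leavevmode
\begin{enumerate}
\item[(a)] For $d=3$ the discrete spectrum is finite if and only if $K\le0$, whatever the topology of $\Sigma$.
\item[(b)] Let $d\in\{4,5\}$. The discrete spectrum is infinite if $K>0$ somewhere, or if some component of $M$ is minimal and not totally geodesic. If $M$ is real-analytic, it is finite in all other cases.
\item[(c)] Let $\Lambda=\{(x,y)\in\R^{p+1}\times\R^{q+1}:q|x|^2<p|y|^2\}$, where $p,q\ge1$ and $d=p+q+2$. Then $K\equiv0$, and
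\[
N(\lambda)=\frac{\sqrt3}{4\pi}|\log\lambda|+O(1)\quad(d=4),\qquad
N(\lambda)=\frac{\sqrt2}{4\pi}|\log\lambda|+O(1)\quad(d=5).
\]
For $d\ge6$ the discrete spectrum is finite.
\end{enumerate}
\end{corollary}

The last result shows that the differential equation cannot be dropped from Theorem~\ref{t:fin}, even for $C^\infty$ cross-sections.

\begin{theorem}[The critical case]\label{t:ex}
There are $C^\infty$ domains $\Sigma_\beta\subset\Sp^3$, $\beta>0$, with $K\le0$, all having the same set $Z$, the same form $h_\infty$ and $\mu_1=0$, with the following properties. For $\beta<\frac12$ the discrete spectrum is finite. For $\beta>\frac12$ one has $N(\lambda)\asymp|\log\lambda|^{1-1/(2\beta)}$.
\end{theorem}

\subsection{Method and conventions}
The idea of reducing $Q$ to an operator on the boundary comes from \cite{PP,BPP}. The effective potential in \cite{BPP} is $-\alpha K/r+o(1/r)$. We identify the next term, which is $-|A|^2/(2r^2)$ where $K=0$. The reduction never differentiates the curvature, so $C^2$ regularity suffices. Logarithmic counting laws for inverse-square potentials go back to Kirsch and Simon \cite{KS}; see also Hassell and Marshall \cite{HM}.

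Replacing $(\Omega,\alpha,\lambda)$ by $(\alpha\Omega,1,\lambda/\alpha^2)$, we assume from now on that $\alpha=1$. We put $m=d-2=\dim M$. Functions are real-valued, and constants never depend on $\lambda$.

The index $\ind a$ of a quadratic form $a$ is the supremum of the dimensions of the subspaces on which $a$ is negative definite. It can be computed on any form core. We have $N(\lambda)=\ind q_\lambda$, where
\[
q_\lambda[u]=\int_\Omega\big(|\nabla u|^2+(1+\lambda)u^2\big)-\int_{\partial\Omega}u^2 .
\]
We use two elementary facts repeatedly. First, if $S$ is a linear map defined on a subspace of codimension at most $k$ in the domain of $a$, then
\begin{equation}\label{transfer}
b[Su]\le a[u]\ \text{ on this subspace}\quad\Longrightarrow\quad\ind a\le\ind b+k .
\end{equation}
Second, if $\rho>0$ is a smooth function of one variable and $y$ vanishes at the ends of the interval of integration, then integration by parts gives
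\begin{equation}\label{liouville}
\int\rho^2\,|(y/\rho)'|^2=\int\Big(|y'|^2+\frac{\rho''}{\rho}|y|^2\Big).
\end{equation}

\section{Reduction to a half-cylinder}

Let $\|\cdot\|$ denote the norm of $L^2(M)$. Given constants $C_*$ and $T$, define
\begin{gather*}
h_t^\pm[f]=h_t[f]\pm C_*\int_M(|K|+e^{-t})f^2,\\
a_\lambda^\pm[f]=\int_T^\infty\Big(\|\partial_tf\|^2+h_t^\pm[f(t,\cdot)]+\lambda e^{2t}\|f\|^2\Big)dt .
\end{gather*}
The domain of $a^\pm_\lambda$ consists of the compactly supported $H^1$ functions on $[T,\infty)\times M$ that vanish at $t=T$.

\begin{proposition}\label{p:red}
There are $T\ge1$ and $C_*,k_0>0$ such that
\[
\ind a_\lambda^+\le N(\lambda)\le\ind a_\lambda^-+k_0\qquad\text{for all }\lambda\ge0 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: an exact identity.}
Fix a small $\varepsilon\in(0,1)$ with $\varepsilon\max|A|\le\frac14$ such that
\[
(r,\omega,z)\mapsto r\omega-z\nu(\omega),\qquad r>0,\quad\omega\in M,\quad0\le z<2\varepsilon r,
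\]
is a $C^1$ diffeomorphism onto a conical neighbourhood of $\partial\Lambda\setminus\{0\}$ in $\overline\Lambda\setminus\{0\}$. This is possible by the tubular neighbourhood theorem for $M\subset\Sp^{d-1}$. Put $dS=r^m\,dr\,d\omega$ and $J=\det(1-zA/r)$. In these coordinates the volume element is $J\,dz\,dS$, and
\[
|\nabla u|^2=u_z^2+u_r^2+r^{-2}|(1-zA/r)^{-1}\nabla_Mu|^2 .
\]
Let $d\gamma=2e^{-2z}dz$. This is a probability measure on $(0,\infty)$ with mean $\frac12$.

Let $R\ge e$ be so large that $\Omega$ and $\Lambda$ coincide in $\{|x|>R\}$. Let $u$ be a $C^1$ function with compact support in $\{r>R,\ 0\le z\le\varepsilon r\}$. Write $u=\sqrt2\,e^{-z}w$, and extend $w$ by zero to all $z\ge0$. Then
\[
u_z^2+u^2=2e^{-2z}w_z^2-\partial_z(u^2).
\]
Multiply by $J$ and integrate by parts in $z$. The boundary term cancels the Robin term, so
\begin{equation}\label{identity}
q_\lambda[u]=\iint\Big(\big(|\nabla w|^2+\lambda w^2\big)J+J_z\,w^2\Big)d\gamma\,dS .
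\end{equation}

Put $|Dw|^2=w_r^2+r^{-2}|\nabla_Mw|^2$ and $\sigma=\frac12(K^2-|A|^2)$. With $p=1+C_1z/r$ and a suitable $C_1$, we have for $0\le z\le\varepsilon r$
\begin{gather}
p^{-1}\big(w_z^2+|Dw|^2+\lambda w^2\big)\le\big(|\nabla w|^2+\lambda w^2\big)J\le p\,\big(w_z^2+|Dw|^2+\lambda w^2\big),\label{metric}\\
J_z=-\frac Kr+\frac{2\sigma z}{r^2}+O\Big(\frac{z^2}{r^3}\Big).\label{Jz}
\end{gather}
We shall compare $q_\lambda$ with the forms
\[
s_\lambda^\pm[v]=\int\Big(e^{\pm C_2/r}\big(|Dv|^2+\lambda v^2\big)+\Big(-\frac Kr+\frac\sigma{r^2}\pm\frac{C_2}{r^3}\Big)v^2\Big)dS,
\qquad v\in C_c^1((R,\infty)\times M).
\]
We choose $R$ large first, and then $C_2$ large.

Fix a smooth function $\eta$ of $z/r$ with values in $[0,\pi/2]$, equal to $0$ for $z\le\varepsilon r/2$ and to $\pi/2$ for $z\ge\varepsilon r$. Extend it by $\pi/2$ to the rest of $\Lambda$.

\emph{Step 2: the lower bound for $N$.}
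Given $v$, take $w=v\cos\eta$ in \eqref{identity}. The set $\{z\ge\varepsilon r/2\}$ has $\gamma$-measure $e^{-\varepsilon r}$, so the cutoff produces only exponentially small errors. Also $\int p\,d\gamma=1+C_1/(2r)$. Hence \eqref{metric} and \eqref{Jz} give $q_\lambda[u]\le s_\lambda^+[v]$. Thus $\ind s_\lambda^+\le N(\lambda)$.

\emph{Step 3: localization.}
Let $\zeta$ be a fixed smooth function of $|x|/R$, equal to $0$ for $|x|\le2R$ and to $\pi/2$ for $|x|\ge3R$. Put
\[
\chi_0=\cos\zeta,\qquad\chi_1=\sin\zeta\cos\eta,\qquad\chi_2=\sin\zeta\sin\eta,\qquad W=\sum_i|\nabla\chi_i|^2 .
\]
Then $W=0$ for $|x|\le2R$, and $W\le C|x|^{-2}$ with $C$ independent of $R$. Moreover $W=0$ where $r>3R$ and $z<\varepsilon r/2$. Take $R$ so large that $W\le1$. For $u\in C_c^\infty(\R^d)|_\Omega$, the IMS localization formula reads
\[
q_\lambda[u]=\sum_{i=0}^2\Big(q_\lambda[\chi_iu]-\int_\Omega W(\chi_iu)^2\Big).
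\]
The term $i=2$ is non-negative, since $\chi_2=0$ on $\partial\Omega$. By the trace inequality, the term $i=0$ is at least $\frac12\int|\nabla(\chi_0u)|^2-C\int(\chi_0u)^2$. As $\chi_0$ has bounded support, Rellich's theorem shows that this is non-negative for $u$ in a subspace of some finite codimension $k_0$, independent of $\lambda$.

\emph{Step 4: the term $i=1$.}
Write $\chi_1u=\sqrt2e^{-z}w$ and decompose
\[
w=v+w^\perp,\qquad v(r,\omega)=\int w\,d\gamma .
\]
Put $V=J_z-WJ$ for $z\le\varepsilon r$, and $V=-K/r$ for $z>\varepsilon r$. By \eqref{identity} and \eqref{metric}, the term $i=1$ is at least
\begin{equation}\label{term1}
\iint\Big(p^{-1}\big(|Dw|^2+\lambda w^2\big)+p^{-1}w_z^2+Vw^2\Big)d\gamma\,dS .
\end{equation}
We estimate the three summands at fixed $(r,\omega)$.

For the first, the Cauchy--Schwarz inequality gives
\[
|Dv|^2+\lambda v^2\le\Big(1+\frac{C_1}{2r}\Big)\int p^{-1}\big(|Dw|^2+\lambda w^2\big)d\gamma .
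\]

For the second, let $g=e^{-z}(w-w|_{z=0})$, which vanishes at $0$ and at $\infty$. Then
\[
\int w_z^2\,d\gamma=2\int(g'+g)^2dz\ge2\int g^2dz\ge\int(w^\perp)^2d\gamma=:Y^2 .
\]
Since $p\le1+C_1\varepsilon$ on the support of $w$, we get $\int p^{-1}w_z^2\,d\gamma\ge cY^2$ with $c=(1+C_1\varepsilon)^{-1}$.

For the third, we have $|V|\le C/r$ and $|V+K/r|\le C(1+z)/r^2$, with $C$ independent of $R$. Since $\int w^\perp d\gamma=0$,
\begin{align*}
\int Vw^2d\gamma&=v^2\int V\,d\gamma+2v\int\Big(V+\frac Kr\Big)w^\perp d\gamma+\int V(w^\perp)^2d\gamma\\
&\ge v^2\int V\,d\gamma-\frac{C}{r^2}|v|\,|Y|-\frac CrY^2
\ \ge\ v^2\Big(\int V\,d\gamma-\frac{C'}{r^4}\Big)-cY^2,
\end{align*}
provided $R$ is large. Now fix $R$. By \eqref{Jz} and the support properties of $W$,
\[
\int V\,d\gamma=-\frac Kr+\frac\sigma{r^2}+O(r^{-3}).
\]
Therefore \eqref{term1} is at least $s_\lambda^-[v]$ if $C_2$ is large. By \eqref{transfer}, $N(\lambda)\le\ind s_\lambda^-+k_0$.

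\emph{Step 5: change of variables.}
Put $r=e^t$, $T=\log R$ and $f=\rho v$, where $\rho(t)^2=e^{\pm C_2/r}r^{m-1}$. By \eqref{liouville},
\[
s_\lambda^\pm[v]=\int_T^\infty\!\!\int_M\Big(f_t^2+|\nabla_Mf|^2+\Big[\lambda r^2+\frac{\rho''}\rho+e^{\mp C_2/r}\Big(-rK+\sigma\pm\frac{C_2}r\Big)\Big]f^2\Big)d\omega\,dt .
\]
Here $\rho''/\rho=\frac14(m-1)^2+O(e^{-t})$ and $\sigma=-\frac12|A|^2+O(|K|)$. So the square bracket equals
\[
\lambda e^{2t}+U-e^tK+O(|K|+e^{-t}).
\]
For large $C_*$ we obtain $a_\lambda^-[f]\le s_\lambda^-[v]$ and $s_\lambda^+[v]\le a_\lambda^+[f]$, which proves the proposition.
\end{proof}

We shall use Dirichlet--Neumann bracketing in the variable $t$. The \emph{Dirichlet index} of $a_\lambda^\pm$ on an interval is the index of the same integral taken over that interval, on functions vanishing at its ends. The \emph{Neumann index} is defined with no boundary conditions. For a finite partition of $(T,\infty)$, the number $\ind a_\lambda^\pm$ lies between the sum of the Dirichlet indices and the sum of the Neumann indices. On a fixed bounded interval, the Neumann index is bounded uniformly in $\lambda\ge0$.

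\section{The Weyl law: proof of Theorem~\ref{t:rate}(a)}

We use the classical Weyl law in the following form (cf.\ \cite[Section XIII.15]{RS}). Let $X$ be a compact $n$-dimensional Riemannian manifold with boundary, and let $V\in C(X)$. With Dirichlet or Neumann conditions, the number of negative eigenvalues of $-\Delta+\tau V$ is
\[
\tau^{n/2}\Big(\frac{\omega_n}{(2\pi)^n}\int_XV_-^{n/2}+o(1)\Big),\qquad\tau\to\infty,\qquad\omega_n=\frac{\pi^{n/2}}{\Gamma(n/2+1)} .
\]
By the min-max principle and uniform approximation, this remains true for a continuous metric, and after adding a potential that is bounded uniformly in $\tau$.

Put $t=s+\log(1/\lambda)$, fix a large $b$, and cut the half-cylinder at $s=\pm b$.

For $|s|\le b$, the potential in $a_\lambda^\pm$ is $\lambda^{-1}(e^{2s}-e^sK)+O(1)$. So the Dirichlet and Neumann indices on this piece are
\[
\lambda^{-n/2}\Big(\frac{\omega_n}{(2\pi)^n}\int_M\int_{-b}^b(e^sK-e^{2s})_+^{n/2}\,ds\,d\omega+o(1)\Big).
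\]

On the whole half-cylinder the potential is at least $e^t(\lambda e^t-C)$. Hence the piece $s>b$ has Neumann index $0$ if $b$ is large. Cut the piece $s<-b$ at the integer values of $t$. On the slab contained in $\{i\le t\le i+1\}$ the potential is at least $-Ce^i$, so the Neumann index is at most $Ce^{in/2}$. These indices sum to at most $C\lambda^{-n/2}e^{-bn/2}$.

Apply Proposition~\ref{p:red}, let $\lambda\downarrow0$, and then let $b\to\infty$. The result follows from
\[
\int_\R(e^sK-e^{2s})_+^{n/2}ds=K_+^n\int_0^1x^{n/2-1}(1-x)^{n/2}dx=K_+^n\,\frac{\Gamma(n/2)\,\Gamma(n/2+1)}{n!}.\qquad\qed
\]

\section{Non-positive mean curvature: proof of Theorem~\ref{t:rate}(b),(c)}

In this section $K\le0$, so $h_t$ is non-decreasing in $t$. Put $C_0=1+\max|U|$. Then $\int_M(1+e^t|K|)f^2\le h_t[f]+C_0\|f\|^2$. Consequently, in the sense of forms,
\begin{equation}\label{relative}
(1-C_*e^{-t})(h_t+C_0)\le h_t^-+C_0\le h_t^++C_0\le(1+C_*e^{-t})(h_t+C_0).
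\end{equation}

\begin{lemma}\label{l:lim}
For each $j$ we have $\mu_j(t)\uparrow\mu_j$ as $t\to\infty$. If $\mu_1=0$, there is $C$ such that for all large $t$
\begin{equation}\label{coercive}
\int_M(1+e^t|K|)g^2\le C\,h_t[g]\qquad\text{for all }g\in H^1(M)\text{ with }g\perp E .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $t_i\to\infty$, $\|f_i\|=1$, and $h_{t_i}[f_i]$ is bounded above. Then $(f_i)$ is bounded in $H^1$ and $\int|K|f_i^2\to0$. Along a subsequence, $f_i$ therefore converges weakly in $H^1$ and strongly in $L^2$ to some $f\in H_Z$, and $h_\infty[f]\le\liminf h_{t_i}[f_i]$.

Since $h_t=h_\infty$ on $H_Z$, we have $\mu_j(t)\le\mu_j$. Suppose that $\lim\mu_j(t)$ is finite. Apply the preceding remark to the first $j$ orthonormal eigenfunctions of $h_{t_i}$ and to their linear combinations. This gives a $j$-dimensional subspace of $H_Z$ on which $h_\infty\le\lim\mu_j(t)$. Hence $\mu_j=\lim\mu_j(t)$.

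Let $\mu_1=0$. There is $c>0$ such that $h_t[g]\ge c\|g\|^2$ for all $g\perp E$ and all large $t$. Indeed, otherwise the same remark would produce a unit vector in $E\cap E^\perp$. Combining this with the inequality preceding \eqref{relative} gives \eqref{coercive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rate}(b)]
The function $F(t)=\frac1\pi\sum_j\sqrt{\mu_j(t)_-}$ is bounded and non-increasing on $[0,\infty)$, and $I(L)=\int_0^LF$. Note that $\lambda e^{2t}=e^{2(t-L)}$. Fix $t_0\ge T$ with $C_*e^{-t_0}\le\frac12$.

Let $t_0\le a<b\le2a$. For $t\in[a,b]$, \eqref{relative} and monotonicity give
\[
(1-C_*e^{-a})(h_a+C_0)-C_0\ \le\ h_t^-\ \le\ h_t^+\ \le\ (1+C_*e^{-a})(h_b+C_0)-C_0 .
\]
The two outer forms do not depend on $t$. Only eigenvalues of $h_a$ or $h_b$ that are at most $C_0$ can give rise to negative eigenvalues of these forms. The number of such eigenvalues is bounded uniformly, and each is shifted by $O(e^{-a})$.

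The operator $-\partial_t^2+\mu$ on $(a,b)$, with Dirichlet or Neumann conditions, has $\frac{b-a}\pi\sqrt{\mu_-}+O(1)$ negative eigenvalues. Since $(b-a)e^{-a/2}$ is bounded, separation of variables gives the following two bounds.
\begin{itemize}
\item The Neumann index of $a_\lambda^-$ on $(a,b)$ is at most $(b-a)F(a)+C$.
\item If $b\le L-\log L$, the Dirichlet index of $a_\lambda^+$ on $(a,b)$ is at least $(b-a)F(b)-C$. Here we also use $\lambda e^{2t}\le L^{-2}$ and $b-a\le L$.
\end{itemize}

The Neumann index of $a_\lambda^-$ on $(T,t_0)$ is bounded. So is its Neumann index on $(L,\infty)$. Indeed, the potential there is at least $e^{2(t-L)}-C$, and after translation in $t$ this defines a fixed semibounded operator with compact resolvent.

Let $k\ge2\log L$ be an integer, and put $t_i=t_0(1+\delta)^i$. Choose $\delta$ so that $t_k=L$ for the upper bound, and so that $t_k=L-\log L$ for the lower bound. In both cases $\delta\le1$ and $\delta=O(k^{-1}\log L)$. Since $F$ is non-increasing and $t_{i+1}-t_i=(1+\delta)(t_i-t_{i-1})$,
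\[
\sum_{i=1}^k(t_i-t_{i-1})F(t_{i-1})\le C+(1+\delta)\int_{t_0}^{t_k}F,\qquad
\sum_{i=1}^k(t_i-t_{i-1})F(t_i)\ge\frac1{1+\delta}\int_{t_1}^{t_k}F .
\]
Proposition~\ref{p:red} now gives
\[
|N(\lambda)-I(L)|\le C\big(k+k^{-1}I(L)\log L\big).
\]
Take $k=\lceil2\log L+\sqrt{I(L)\log L}\,\rceil$ to obtain the first formula. By Lemma~\ref{l:lim}, $F(t)\to\frac1\pi\sum_j\sqrt{(\mu_j)_-}$, and \eqref{loglaw} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rate}(c)]
All the forms split into direct sums over the components of $M$. On a component where $K<0$ almost everywhere, Lemma~\ref{l:lim} and \eqref{relative} give $h_t^-\ge0$ for large $t$. Such a component contributes $O(1)$.

On a component where $K\equiv0$, the forms $a_\lambda^\pm$ split further into the operators
\[
-\partial_t^2+\mu_j+W(t),\qquad W(t)=\pm C_*e^{-t}+e^{2(t-L)},
\]
on $(T,\infty)$. Only the finitely many $j$ with $\mu_j<C_*$ can contribute. If $\mu_j\ge0$, the contribution is $O(1)$ by Hardy's inequality.

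Let $\mu_j=-\kappa^2<0$. As above, the interval $(L,\infty)$ contributes $O(1)$. By Sturm's theorem, the contribution of $(T,L)$ equals, up to $O(1)$, the number of zeros in $(T,L)$ of a non-trivial solution of $y''=(W-\kappa^2)y$. Write $y=\varrho\sin\theta$ and $y'=\kappa\varrho\cos\theta$. Then $\theta'=\kappa-\kappa^{-1}W\sin^2\theta$. Since $\int_T^L|W|\le C$, there are $\kappa L/\pi+O(1)$ zeros. Summing over $j$ completes the proof.
\end{proof}

\section{The finiteness criterion: proof of Theorem~\ref{t:fin}}\label{s:fin}

If $K>0$ somewhere, or if $K\le0$ and $\mu_1<0$, then $N(0)=\infty$ by Theorem~\ref{t:rate}. If $K\le0$ and $\mu_1>0$, then $h_t^-\ge0$ for large $t$, by Lemma~\ref{l:lim} and \eqref{relative}. In that case $\ind a_0^-<\infty$, and so $N(0)<\infty$.

It remains to treat the case $K\le0$, $\mu_1=0$. For $\xi\in E$ we write $|\xi|=\|\xi\|$ and $G[\xi]=\langle G(t)\xi,\xi\rangle$.

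\subsection{Reduction to a system of ordinary differential equations}
Let $X=\{g\in H^1(M):g\perp E\}$, and let $t\ge T_1$ with $T_1\ge T$ large. By \eqref{coercive}, $h_t$ is coercive on $X$ for the $H^1$ norm. So the minimum in \eqref{defG} is attained at a unique point $g=B(t)\xi$, characterized by
\begin{equation}\label{EL}
h_t(\xi+B\xi,\,g)=0\qquad\text{for all }g\in X .
\end{equation}
The linear map $B(t):E\to X$ depends smoothly on $t$, because $h_t$ does.

For $\xi\in E$ we have $K\xi=0$ and $h_t[\xi]=0$. By \eqref{EL}, $0=h_t[\xi]=h_t[\xi+B\xi]+h_t[B\xi]$. This gives the first identity below. The second follows by differentiating $G[\xi]=-h_t[\xi+B\xi]$ and using \eqref{EL}:
\[
G[\xi]=h_t[B\xi]\ge0,\qquad-G'[\xi]=e^t\int_M|K|(B\xi)^2\ge0 .
\]
In particular, $G$ is bounded.

Now differentiate \eqref{EL} and take $g=B'\xi$. The Cauchy--Schwarz inequality and \eqref{coercive} give
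\[
h_t[B'\xi]=-e^t\int_M|K|\,(B\xi)(B'\xi)\le C\,(-G'[\xi])^{1/2}\,h_t[B'\xi]^{1/2}.
\]
Using \eqref{coercive} again, we obtain
\begin{equation}\label{Bbounds}
\|B\xi\|^2\le CG[\xi],\qquad\|B'\xi\|^2\le-CG'[\xi],\qquad\int_M(|K|+e^{-t})(\xi+B\xi)^2\le Ce^{-t}|\xi|^2 .
\end{equation}

For $c\ge0$ and compactly supported $\xi\in H^1([T_1,\infty);E)$ with $\xi(T_1)=0$, put
\begin{align*}
b_c^+[\xi]&=\int\Big(|\xi'|^2-G[\xi]+c\,G[\xi']-c\,G'[\xi]+c\,t^{-4}|\xi|^2\Big)dt,\\
b_c^-[\xi]&=\int\Big(|\xi'|^2-G[\xi]-c\,t^{-4}|\xi|^2\Big)dt .
\end{align*}
Write $b_0=b_0^\pm$, so that $b_c^-\le b_0\le b_c^+$.

A form of this type has finite index if and only if it is non-negative on the functions supported in some half-line $(T_2,\infty)$. Indeed, if there is no such half-line, the form is negative on infinitely many functions with disjoint supports. If there is one, impose the finitely many conditions $\xi(T_2)=0$ and use compactness on $[T_1,T_2]$. In particular, non-oscillation means exactly that $\ind b_0<\infty$.

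We claim that, for large $c$,
\begin{equation}\label{chain}
\ind b_c^-<\infty\quad\Longrightarrow\quad N(0)<\infty\quad\Longrightarrow\quad\ind b_c^+<\infty .
\end{equation}

For the second implication, take $f(t)=\xi(t)+B(t)\xi(t)$, extended by zero to $t<T_1$. Since $B\xi'+B'\xi\perp E$,
\[
\|\partial_tf\|^2\le|\xi'|^2+2\|B\xi'\|^2+2\|B'\xi\|^2 .
\]
By \eqref{Bbounds}, $a_0^+[f]\le b_c^+[\xi]$. Hence $\ind b_c^+\le\ind a_0^+\le N(0)$.

For the first implication, take any $f$ and let $\xi(t)$ be the orthogonal projection of $f(t,\cdot)$ onto $E$. For $t\ge T_1$ write $f=\xi+B\xi+g$ with $g\in X$. By \eqref{EL}, $h_t[f]=-G[\xi]+h_t[g]$. If $T_1$ is large, \eqref{coercive} and \eqref{Bbounds} give
\[
h_t^-[f]\ge-G[\xi]-Ce^{-t}|\xi|^2+(1-Ce^{-t})h_t[g]\ge-G[\xi]-c\,t^{-4}|\xi|^2 .
\]
Also $\|\partial_tf\|\ge|\xi'|$. By \eqref{transfer}, the Neumann index of $a_0^-$ on $(T_1,\infty)$ is at most $\ind b_c^-+\dim E$. Together with Proposition~\ref{p:red}, this proves \eqref{chain}.

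\subsection{Removing the error terms}
The next lemma shows that $b_c^-$, $b_0$ and $b_c^+$ have finite index simultaneously. In view of \eqref{chain}, it completes the proof of Theorem~\ref{t:fin}.

\begin{lemma}
Let $G$ be a $C^1$ symmetric matrix function on $[T_1,\infty)$, where $T_1\ge1$, with $G\ge0$ and $G'\le0$. Let $c>0$. If $b_c^+$ has finite index, then so does $b_c^-$.
\end{lemma}

\begin{proof}
Integration by parts gives
\begin{equation}\label{ibp}
-\int G'[\xi]\,dt=2\int\langle G\xi,\xi'\rangle\,dt .
\end{equation}

\emph{Step 1: $\|G(t)\|=O(t^{-2})$.}
The function $G$ is bounded, and $2c\langle G\xi,\xi'\rangle\le\frac12G[\xi]+2c^2G[\xi']$. So \eqref{ibp} yields
\[
b_c^+[\xi]\le\int\Big(C|\xi'|^2-\tfrac12G[\xi]+c\,t^{-4}|\xi|^2\Big)dt .
\]
Fix a non-zero $\psi\in C_c^\infty(\frac12,1)$. For large $\tau$ take $\xi(t)=\psi(t/\tau)\xi_0$, where $\xi_0$ is a unit eigenvector of $G(\tau)$ for the eigenvalue $\|G(\tau)\|$. Since $G(t)\ge G(\tau)$ for $t\le\tau$, we get
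\[
b_c^+[\xi]\le C\tau^{-1}-C^{-1}\tau\|G(\tau)\| .
\]
If $\tau^2\|G(\tau)\|$ were unbounded, $b_c^+$ would be negative on infinitely many functions with disjoint supports. This contradicts the hypothesis.

\emph{Step 2: removing $G'$.}
Given $\eta$ in the form domain, put
\[
\xi(t)=\int_0^\infty\eta(t+cs)\,e^{-s}ds,\qquad t\ge T_1 .
\]
Then $\xi-c\xi'=\eta$, and $\xi$ vanishes for large $t$. We restrict $\eta$ to the subspace of finite codimension on which $\xi(T_1)=0$. By \eqref{ibp},
\[
b_c^+[\xi]=\int\Big(|\xi'|^2-G[\eta]+(c+c^2)G[\xi']+c\,t^{-4}|\xi|^2\Big)dt .
\]
For $t\ge1$ we have $t+cs\le t(1+cs)$. So Jensen's inequality and Fubini's theorem give, for $k\ge0$,
\[
\int t^{-k}|\xi|^2dt\le\Big(\int_0^\infty(1+cs)^ke^{-s}ds\Big)\int t^{-k}|\eta|^2dt .
\]
The same bound holds for the pair $\xi',\eta'$, and the constant equals $1$ when $k=0$. Using Step 1, we find
\[
b_c^+[\xi]\le\int\Big((1+Ct^{-2})|\eta'|^2-G[\eta]+Ct^{-4}|\eta|^2\Big)dt .
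\]
By \eqref{transfer}, the form on the right has finite index.

\emph{Step 3: normalizing the leading coefficient.}
Substitute $\eta=\zeta/\rho$ with $\rho=(1+Ct^{-2})^{1/2}$. We have $\rho''/\rho=O(t^{-4})$, and $(1-\rho^{-2})G=O(t^{-4})$ by Step 1. By \eqref{liouville} and \eqref{transfer}, there is $C_3>0$ such that
\[
\widetilde b[\zeta]=\int\big(|\zeta'|^2-G[\zeta]+C_3t^{-4}|\zeta|^2\big)dt
\]
has finite index.

\emph{Step 4: changing the sign of the last term.}
Put $\varphi(s)=s-a/s$, where $3a>C_3+c$. For $y$ compactly supported at large $s$, define $\zeta$ by $\zeta(\varphi(s))=\varphi'(s)^{1/2}y(s)$. Apply \eqref{liouville} with $\rho=(\varphi')^{-1/2}$ to get
\[
\widetilde b[\zeta]=\int\Big(|y'|^2-(\varphi')^2\langle G(\varphi)y,y\rangle+\Big(\frac{\rho''}\rho+C_3\frac{(\varphi')^2}{\varphi^4}\Big)|y|^2\Big)ds .
\]
Here $\rho''/\rho=-3as^{-4}+O(s^{-6})$. Also $\varphi'(s)^2G(\varphi(s))\ge G(s)$, because $\varphi'\ge1$, $\varphi(s)\le s$, and $G$ is non-negative and non-increasing. Thus $\widetilde b[\zeta]\le b_c^-[y]$ when $y$ is supported sufficiently far out. Hence $b_c^-$ is non-negative on some half-line, and so it has finite index.
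\end{proof}

We record a convenient sufficient condition. We have
\[
-G[\xi]=h_t[\xi+B\xi]\ge\mu_1(t)\big(|\xi|^2+\|B\xi\|^2\big).
\]
Since $\mu_1(t)\uparrow0$, \eqref{Bbounds} gives $\|G(t)\|\le(1+o(1))|\mu_1(t)|$. By Hardy's inequality and Theorem~\ref{t:fin},
\begin{equation}\label{kneser}
K\le0,\quad\mu_1=0,\quad\limsup_{t\to\infty}t^2|\mu_1(t)|<\tfrac14\quad\Longrightarrow\quad N(0)<\infty .
\end{equation}

\section{Proof of Corollary~\ref{c:geo}}

(a) Let $d=3$ and $K\le0$. Then $U=-K^2/2$ vanishes on $Z$, so $h_\infty[f]=\int|\nabla f|^2$ and $\mu_1\ge0$. If $\mu_1=0$, then $E$ consists of the locally constant functions supported on the components where $K\equiv0$. For such $\xi$ we have $h_t(\xi,\cdot)=0$, so $G\equiv0$. Now apply Theorem~\ref{t:fin}.

(b) By Theorem~\ref{t:fin} we may assume $K\le0$. Let $M'$ be a minimal component of $M$ that is not totally geodesic. It is smooth by elliptic regularity. Put $P=|A|^2$ on $M'$. Simons' identity \cite{S} and the refined Kato inequality \cite{SSY} state that
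\[
\tfrac12\Delta P=|\nabla A|^2+P(m-P),\qquad|\nabla P|^2\le\frac{4m}{m+2}\,P\,|\nabla A|^2 .
\]
As in Simons' argument and its adaptation to $\delta$-stable cones in \cite{HLW}, we test with a regularized power of $|A|$. Let $f=(P+\epsilon)^{1/4}$ with $\epsilon>0$. Since $m\le4$, we have $\frac3{16}\cdot\frac{4m}{m+2}\le\frac12$, and therefore
\[
f\Delta f=\frac{\Delta P}{4(P+\epsilon)^{1/2}}-\frac{3|\nabla P|^2}{16(P+\epsilon)^{3/2}}\ge\frac{P(m-P)}{2(P+\epsilon)^{1/2}} .
\]
Integration gives
\[
\int_{M'}\Big(|\nabla f|^2-\frac P2f^2\Big)\le-\frac m2\int_{M'}\frac{P}{(P+\epsilon)^{1/2}} .
\]
Divide by $\int_{M'}f^2$ and let $\epsilon\downarrow0$. As $P\not\equiv0$, we obtain
\[
\mu_1\le\frac{(m-1)^2}4-\frac m2 .
\]
The right side is $-\frac34$ for $m=2$ and $-\frac12$ for $m=3$. So the discrete spectrum is infinite.

Conversely, let $M$ be real-analytic with $K\le0$, and suppose that all its minimal components are totally geodesic. On the other components, $K<0$ almost everywhere by analyticity. Hence $\mu_1\ge(d-3)^2/4>0$, and the discrete spectrum is finite.

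(c) Here $M=\Sp^p(\sqrt{p/m})\times\Sp^q(\sqrt{q/m})$. Its principal curvatures are $\sqrt{q/p}$, with multiplicity $p$, and $-\sqrt{p/q}$, with multiplicity $q$. So $K=0$ and $|A|^2=m$. The first positive eigenvalue of $-\Delta_M$ is $m$. Thus $\mu_1=\frac14(m-1)^2-\frac m2$ and $\mu_2=\mu_1+m>0$. The number $\mu_1$ equals $-\frac34$ for $m=2$, equals $-\frac12$ for $m=3$, and is positive for $m\ge4$. Apply Theorem~\ref{t:rate}(c). \qed

\section{Critical cones: proof of Theorem~\ref{t:ex}}

Here $d=4$ and $U=\frac14-\frac12|A|^2$. We realize $\Sp^3$ minus a point as $\R^3$ with the metric $4\epsilon^2(1+\epsilon^2|x|^2)^{-2}|dx|^2$, where $\epsilon>0$. Let $(\varrho,\vartheta,s)$ be cylindrical coordinates in $\R^3$. Consider a surface of revolution $\varrho=\phi(s)$, with its normal pointing away from the axis. The formula for mean curvature under a conformal change of metric gives
\begin{equation}\label{rot}
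2\epsilon K=\big(1+\epsilon^2(s^2+\phi^2)\big)\Big(\frac1{\phi\sqrt{1+\phi'^2}}-\frac{\phi''}{(1+\phi'^2)^{3/2}}\Big)-4\epsilon^2\,\frac{\phi-s\phi'}{\sqrt{1+\phi'^2}} .
\end{equation}
Prescribing the right side gives a second-order equation for $\phi$ that depends smoothly on $\epsilon$, including at $\epsilon=0$. We always take $\phi(0)=1$ and $\phi'(0)=0$.

\emph{Step 1: a critical minimal band.}
First set the right side of \eqref{rot} equal to zero. For $\epsilon=0$ the solution is the catenoid $\phi=\cosh s$. On the Euclidean catenoid, for $\psi=\psi(s)$,
\[
\int\Big(|\nabla\psi|^2-\frac12|A|^2\psi^2\Big)=2\pi\int\Big(\psi'^2-\frac{\psi^2}{\cosh^2s}\Big)ds .
\]
Fix $\ell$ so large that this is negative for some $\psi\in C_c^\infty(-\ell,\ell)$. Put $R_0^2=(\ell+1)^2+\cosh^2(\ell+1)$.

The left side is invariant under constant rescaling of the ambient metric. The spherical area of the band $\{|s|<\ell\}$ is $O(\epsilon^2)$. So for small $\epsilon$, the first Dirichlet eigenvalue of $-\Delta+U$ on this band is negative. Fix such an $\epsilon$, small enough that $\epsilon R_0<1$ and that $\phi$ is $C^1$-close to $\cosh$ on $|s|\le\ell+2$.

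The first Dirichlet eigenvalue on $\{|s|<b\}$ is continuous in $b$ and tends to $+\infty$ as $b\downarrow0$. So it vanishes at some $b=a\in(0,\ell)$.

\emph{Step 2: closing up the surface.}
Put
\[
k_\beta(s)=\exp\big(-(|s|-a)^{-\beta}\big)\quad\text{for }|s|>a,\qquad k_\beta(s)=0\quad\text{for }|s|\le a .
\]
Now let $\phi$ solve $2\epsilon K=-\delta k_\beta(s)$, with $\delta>0$ small. This solution is smooth and even, is unchanged on $|s|\le a$, and is still $C^1$-close to $\cosh$ on $|s|\le\ell+2$. The surface meets the sphere $|x|=R_0$ transversally at $s=\pm s_0$, where $s_0$ is close to $\ell+1$. Consider the solid torus
\[
D=\Big\{|s|\le s_0,\ \ \phi(s)\le\varrho\le\sqrt{R_0^2-s^2}\Big\},
\]
and orient its boundary by the normal pointing into $D$. On the inner face, $K=-\delta k_\beta/(2\epsilon)$. On the outer face $K<0$, because $\{|x|\le R_0\}$ is a geodesic ball smaller than a hemisphere.

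We round the two edges, keeping $K<0$, by the standard regularized maximum. Near a corner, in suitable Cartesian coordinates $(x,y)$, the meridian section of $D$ is $\{y\ge\max(g_1(x),g_2(x))\}$. Here $g_1(0)=g_2(0)$ and $g_1'(0)\ne g_2'(0)$. For a graph $y=g(x)$, the condition $K<0$ has the form $g''>\Psi(x,g,g')$ with $\Psi$ continuous. Both $g_1$ and $g_2$ satisfy it.

Let $\Theta$ be smooth, with $\Theta(u)=|u|$ for $|u|\ge1$ and $\Theta''>0$ on $(-1,1)$. For small $\tau>0$ put
\[
g=\frac{g_1+g_2}2+\tau\,\Theta\Big(\frac{g_1-g_2}{2\tau}\Big).
\]
This differs from $\max(g_1,g_2)$ only for $x=O(\tau)$, and only by $O(\tau)$. With $\theta=(1+\Theta')/2\in[0,1]$,
\[
g'=\theta g_1'+(1-\theta)g_2',\qquad g''=\theta g_1''+(1-\theta)g_2''+\frac{(g_1'-g_2')^2}{4\tau}\,\Theta'' .
\]
Where $\theta$ lies in a small fixed neighbourhood of $\{0,1\}$, the inequality $g''>\Psi$ holds for small $\tau$ by continuity. Elsewhere $\Theta''$ has a positive lower bound, so the last term makes it hold for small $\tau$.

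Let $\Sigma_\beta$ be the complement in $\Sp^3$ of the rounded solid torus. It is a smooth domain with $K\le0$. The set $Z$ is the band $\{|s|\le a\}$ of the inner face, which does not depend on $\beta$. By Step 1, $\mu_1=0$. The first Dirichlet eigenvalue of a connected domain is simple, so $\mu_2>0$.

\emph{Step 3: the rate at which $\mu_1(t)$ tends to $0$.}
For small $x\ge0$, let $Z_x$ be the band $\{|s|<a+x\}$ of the inner face. Let $\mathcal E(x)$ be the first Dirichlet eigenvalue of $-\Delta+U$ on $Z_x$. The ground state is rotationally invariant, so this is a regular Sturm--Liouville problem. Hadamard's formula gives $\mathcal E'(0)<0$. Since $\mathcal E(0)=0$, we have $-\mathcal E(x)\asymp x$ as $x\downarrow0$.

Take $x=(2t)^{-1/\beta}$. Then $e^t|K|\le Ce^{-t}$ on $Z_x$. Hence, for large $t$,
\[
\mu_1(t)\le\mathcal E(x)+Ce^{-t}\le-c\,t^{-1/\beta}.
\]

Now take $x=(t/2)^{-1/\beta}$. Then $e^t|K|\ge ce^{t/2}$ on $M\setminus Z_x$. Choose $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, $\chi_1=1$ on $Z_x$, $\chi_1=0$ outside $Z_{2x}$, and $|\nabla\chi_i|\le C/x$. The IMS localization error is $O(t^{2/\beta})$ and is supported outside $Z_x$. There the potential $e^t|K|$ dominates both this error and $|U|$. Hence $h_t[f]\ge\mathcal E(2x)\|\chi_1f\|^2$, and so
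\[
\mu_1(t)\ge\mathcal E(2x)\ge-Ct^{-1/\beta}.
\]

Thus $-\mu_1(t)\asymp t^{-1/\beta}$, while $\mu_2(t)>0$ for large $t$. If $\beta<\frac12$, the discrete spectrum is finite by \eqref{kneser}. If $\beta>\frac12$, then $I(L)\asymp L^{1-1/(2\beta)}$, and Theorem~\ref{t:rate}(b) gives $N(\lambda)\sim I(L)$. \qed

\end{document}
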